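\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\glA}{\mathfrak{gl}_{m|n}(A)}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bU}{\mathbf U}
\newcommand{\sU}{\mathsf U}
\newcommand{\sT}{\mathscr T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}

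\title[Quantum supergroups over Frobenius superalgebras]{Quantum general linear supergroups over Frobenius superalgebras via Schur superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a symmetric Frobenius superalgebra. Brundan--Savage--Webster and McSween--Savage asked for a quantised enveloping algebra of $\glA$ whose braiding satisfies the Frobenius HOMFLY-PT skein relation. We solve this problem over $\C$ for weight preserving braidings. The quantum supergroup exists if and only if $A$ has a certain decomposition, called a polarisation. This condition is independent of $m$ and $n$. It holds for supercommutative superalgebras and for positively graded algebras with homogeneous trace, and it fails for a local algebra of dimension $302$.

When the condition holds, we realise the quantum supergroup inside a direct product of Schur superalgebras. The realisation yields a PBW type basis, a presentation, a universal $R$-matrix, a Schur--Weyl duality with the Frobenius Hecke algebras, and an action of the quantum Frobenius Heisenberg category of central charge zero. For zigzag algebras, arc algebras and cohomology rings, we also obtain a finitely presented Hopf superalgebra at every nonzero value of the parameter.
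\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Matrices with entries in a symmetric Frobenius superalgebra $A$ form a Lie superalgebra $\glA$, and a good deal of the theory of $\mathfrak{gl}_n$ survives in this generality. For example, the wreath product $A^{\otimes d}\rtimes\fS_d$ replaces the symmetric group in Schur--Weyl duality \cite{EvK}. Likewise, the affine oriented Brauer category has a Frobenius version which acts on $\glA$-supermodules \cite{MS}. Familiar choices of $A$ are truncated polynomial rings, cohomology rings and zigzag algebras.

One side of these dualities has been quantised. Rosso and Savage \cite{RS} defined the Frobenius Hecke algebra $H_d(A,z)$, whose quadratic relation involves the Casimir element of $A$. Brundan, Savage and Webster \cite{BSW} then built the quantum Frobenius Heisenberg categories $\mathcal Heis_k(A;z,t)$. In \cite[\S1]{BSW} they predicted that $\mathcal Heis_0(A;z,t)$ acts on modules over a Frobenius analogue of $U_q(\mathfrak{gl}_n)$. McSween and Savage \cite[\S1(d)]{MS} restated the problem for the ``as-yet-to-be-defined quantum enveloping algebras of $\glA$''.

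For semisimple $A$ the answer is a tensor product of Drinfeld--Jimbo supergroups. Beyond this case, Schur dualities for classes of quantum wreath products were obtained in \cite{LNX,LM}, with a Schur algebra on the other side. Recently Minets \cite[Remark 4.16]{Mi} asked for a non-cocommutative deformation of $U(\mathfrak{gl}_n(A))$. He also refers there to work with Lai in which a deformation arises as a limit of wreath Schur algebras. We know of no earlier construction of the required braided Hopf structure for general nonsemisimple $A$.

The difficulty already appears in rank one. The diagonal entry $q$ of Jimbo's $R$-matrix has to be replaced by an element of $A\otimes A$, and for noncommutative $A$ this element must itself solve a nontrivial Yang--Baxter equation. We prove in this paper that there is no other obstruction. A quantum supergroup of $\glA$ with a weight preserving braiding (Definition \ref{def:qg}) exists if and only if $A$ has a \emph{polarisation} (Theorem \ref{main}). We solve the rank one equation explicitly for large classes of $A$. We also show that it can be unsolvable (Theorem \ref{counter}), so that the prediction needs a hypothesis on $A$.

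Our construction places the quantum supergroup inside the direct product of all its Schur superalgebras and finds a basis by computing leading terms. This technique is due to Beilinson, Lusztig and MacPherson \cite{BLM}; a version for the queer supergroup, using a completed tensor space, is given in \cite{DLZ}. We take leading terms either $z$-adically or with respect to the radical of $A$. The second choice allows $z$ to be any nonzero complex number, with no exceptional values.

The paper is arranged as follows. Section 2 fixes notation and states the problem precisely. In Section 3 we construct $R$-matrices. Section 4 introduces an algebra $\sT$ of sequences of tensors. In Section 5 we define the subalgebra $\bU_R$ of $\sT$ and obtain its basis and presentation (Theorem \ref{pbw}). The Hopf structure and the universal $R$-matrix are given in Section 6.

The remaining sections contain the applications. Section 7 establishes the Schur--Weyl duality and the categorical action. In Section 8 we present a Hopf superalgebra which needs no completion (Theorem \ref{rll}). The existence criterion and the counterexample are proved in the last section.

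\section{Frobenius superalgebras and the skein relation}

In this paper, a \emph{Frobenius superalgebra} is a finite dimensional complex superalgebra $B$ with an even linear form $\tr$ such that $(a,b)\mapsto\tr(ab)$ is supersymmetric and nondegenerate. We write $\g$ for $B$ with the supercommutator. Tensor products, permutations of tensor factors and centralisers follow the sign rule.

\medskip\noindent
{\bf Some notation.} Subscripts on a tensor show the positions in which it is placed. The map $\tr_i$ applies $\tr$ in position $i$. Let $\{b\}$ be a homogeneous basis of $B$, and define $b^\vee$ by $\tr(b^\vee b')=\delta_{b,b'}$. The Casimir element $\tau=\tau_B=\sum_bb\otimes b^\vee$ satisfies
\begin{equation}\label{tau}
\tr_1((x\otimes1)\tau)=x,\qquad \tau_{21}=\tau,\qquad u\tau=\tau u_{21}
\end{equation}
for all $x\in B$ and $u\in B\otimes B$; see \cite[\S2]{BSW}. If $e$ is an even idempotent, then $eBe$ is a Frobenius superalgebra with Casimir element $\tau(e\otimes e)$.

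Let $J$ be the radical of $B$. Its orthogonal complement $J^\perp$ is the socle, which is annihilated by $J$ on both sides. If $B$ has no simple block, then $J^\perp\subseteq J$. Every simple block is a matrix superalgebra $M_{p|q}(\C)$, since a simple superalgebra of type $Q$ has no nonzero even supersymmetric trace.

\begin{lemma}\label{cube}
If $B$ has no simple block, then $\tau\in J\otimes B+B\otimes J$ and $\tau^3=0$.
\end{lemma}
\begin{proof}
For homogeneous $x,y\in B$, \eqref{tau} gives
\[
\tr^{\otimes2}((x\otimes y)\tau)=\pm\tr(xy),\qquad
\tr^{\otimes2}((x\otimes y)\tau^2)=\sum_b\pm\tr(b^\vee xby).
\]
The first expression vanishes for $x,y\in J^\perp$, which proves the first assertion. Take the basis adapted to the powers of $J$. Then every summand of the second expression vanishes if $x$ or $y$ lies in $J$. Hence $\tau^2\in J^\perp\otimes J^\perp$, and so $\tau^3=0$.
\end{proof}

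We treat two settings at the same time.
\begin{itemize}
\item[(F)] \emph{The formal setting.} The ground ring is $\kk=\C[[z]]$. We extend scalars from $B$ to $B[[z]]$, keep the name $B$, and put $F^pB=z^pB$.
\item[(N)] \emph{The numerical setting.} The ground ring is $\kk=\C$, the parameter $z$ is any nonzero complex number, $B$ has no simple block, and $F^pB=J^p$.
\end{itemize}
Tensor products over $\kk$ carry the tensor product filtration. The \emph{leading term} of an element of $F^p\setminus F^{p+1}$ is its image in $F^p/F^{p+1}$. Put $\bar B=\gr B$, and let $\bar\g$ be its Lie superalgebra over $\gr\kk$. We fix an ordered homogeneous basis $\cX$ of the complex superalgebra $B$, adapted to the powers of $J$ in setting (N). The leading terms $\bar x$ $(x\in\cX)$ form a basis of $\bar B$.

The map $\tr$ does not preserve the filtration in setting (N). The next lemma is our substitute.

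\begin{lemma}\label{contract}
Let $u\in F^p$ and $u'\in F^{p'}$ be tensors in positions $0,1,\dots,d$, and let $1\le k\le d$. Then $\tr_0(u\,\tau_{0k}\,u')\in F^{p+p'}(B^{\otimes d})$.
\end{lemma}
\begin{proof}
By \eqref{tau} we may move $\tau_{0k}$ to the right, and so assume $u'=1$. If $a\in B$ and $v$ lies in positions $1,\dots,d$, then $\tr_0(a_0v\tau_{0k})=\pm va_k$.
\end{proof}

\begin{definition}\label{def:R}
An \emph{$R$-matrix} for $B$ is an even element $R\in1+F^1(B\otimes B)$ such that
\begin{align}
R_{12}R_{13}R_{23}&=R_{23}R_{13}R_{12},\label{ybe}\\
R-R_{21}^{-1}&=z\tau.\label{skein}
\end{align}
\end{definition}

In the wreath product $B^{\otimes d}\rtimes\fS_d$, put $s_i=(i,i+1)$ and
\[
T_i=s_iR_{i,i+1},\qquad c_i=s_i\tau_{i,i+1}.
\]
By \eqref{tau}, $c_i$ commutes with $B^{\otimes d}$ and with $T_i$. Equation \eqref{ybe} is the braid relation for the $T_i$, while \eqref{skein} is equivalent to
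\begin{equation}\label{quad}
T_i^2=1+zc_iT_i.
\end{equation}

Our main example is $B=M_{m|n}(A)=\End(\C^{m|n})\otimes A$ with the trace $\str\otimes\tr$, where $A$ is a Frobenius superalgebra and $m+n\geq1$. Here $\g=\glA$. Let $e_1,\dots,e_{m+n}$ be the diagonal matrix units. Then $e_iBe_i$ is $A$, with trace $\tr$ if $i\le m$ and $-\tr$ if $i>m$.

The superalgebra $B$ is the endomorphism algebra of the right $A$-module $V=\C^{m|n}\otimes A$. By \eqref{tau}, $c_1$ acts on $V\otimes V$ as right multiplication by $\tau_A$. Thus \eqref{skein} is the Frobenius skein relation of \cite{RS,BSW}, and the problem of \cite{BSW,MS} takes the following form.

\begin{definition}\label{def:qg}
A \emph{quantum supergroup of $\glA$} consists of a topologically free quasitriangular Hopf superalgebra $(\bU,\cR)$ over $\C[[z]]$ and a homomorphism $\pi:\bU\to M_{m|n}(A)[[z]]$ such that:
\begin{enumerate}
\item modulo $z$, the triple $(\bU,\cR,\pi)$ becomes $U(\glA)$ with $\cR=1$ and its natural representation;
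\item $R=(\pi\otimes\pi)(\cR)$ satisfies \eqref{skein};
\item $R$ preserves weights, that is, it commutes with every $e_i\otimes1+1\otimes e_i$.
\end{enumerate}
\end{definition}

Condition (3) holds for the Drinfeld--Jimbo supergroups. It is vacuous if $m+n=1$.

\section{Gluing, polarisations and explicit $R$-matrices}

We first extend the gluing of Hecke type $R$-matrices (see \cite{MM}) to the relation \eqref{skein}.

\begin{lemma}\label{glue}
Let $1=\sum_ie_i$ be any decomposition into orthogonal even idempotents of $B$. If $R^{(i)}$ is an $R$-matrix for $e_iBe_i$ for each $i$, then
\begin{equation}\label{glued}
R=\sum_iR^{(i)}+\sum_{i\ne j}e_i\otimes e_j+z\sum_{i<j}\tau(e_i\otimes e_j)
\end{equation}
is an $R$-matrix for $B$. It commutes with every $e_i\otimes1+1\otimes e_i$.
\end{lemma}
\begin{proof}
The last assertion is clear. We have $R\in1+F^1$, using Lemma \ref{cube} in setting (N). Write $e_{ij}=e_i\otimes e_j$ and $e_{ijk}=e_i\otimes e_j\otimes e_k$. Then
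\[
T_1e_{ij}=s_1e_{ij}\quad(i>j),\qquad T_1e_{ij}=(s_1+zc_1)e_{ij}\quad(i<j).
\]
These formulas give $T_1^2e_{ij}=(1+zc_1T_1)e_{ij}$ for $i\neq j$. For $i=j$ this equality is the hypothesis. Hence \eqref{quad} holds.

Put $D=T_1T_2T_1-T_2T_1T_2$. Since $T_1T_2c_1=c_2T_1T_2$, we obtain from \eqref{quad}
\[
DT_1=T_1T_2-(T_2-zc_2)T_1T_2T_1=-T_2^{-1}D.
\]
Similarly, $DT_2=-T_1^{-1}D$. Therefore the right ideal $\{u\mid Du=0\}$ is stable under left multiplication by $T_1$ and $T_2$. Now $e_{jik}=T_1e_{ijk}s_1$ if $i>j$, and $e_{ikj}=T_2e_{ijk}s_2$ if $j>k$. So it suffices to prove $De=0$ for $e=e_{ijk}$ with $i\ge j\ge k$.

If $i>j>k$, both terms of $De$ equal $s_1s_2s_1e$. If $i=j>k$, both equal $s_1s_2T_1e$. If $i>j=k$, both equal $s_2s_1T_2e$. The case $i=j=k$ is the hypothesis.
\end{proof}

In particular, an $R$-matrix $R_A$ for $A$ produces one for every $M_{m|n}(A)$, by taking
\begin{equation}\label{standard}
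R^{(i)}=R_A\quad(i\le m),\qquad R^{(i)}=(R_A)_{21}^{-1}\quad(i>m).
\end{equation}

We next decide when an $R$-matrix exists. Let $\Lambda=(\C\cup\{\infty\})\setminus\{1\}$. Call a triple in $\Lambda$ \emph{admissible} if it contains both $0$ and $\infty$, or if it lies in $\C^\times$ and has product $1$. Put $\phi(x,y,w)=\tr([x,y]w)$.

\begin{definition}\label{def:pol}
A \emph{polarisation} of a Frobenius superalgebra $B$ is a decomposition $B=\bigoplus_{\lambda\in\Lambda}B^\lambda$ into subsuperspaces such that
\begin{enumerate}
\item $\tr(B^\lambda B^\mu)=0$ unless $\mu=\lambda^{-1}$;
\item $\phi(B^\lambda,B^\mu,B^\nu)=0$ unless $(\lambda,\mu,\nu)$ is admissible.
\end{enumerate}
\end{definition}

With the convention $B^1=0$, these conditions imply
\begin{equation}\label{bracket}
[B^\lambda,B^\mu]\subseteq B^{\lambda\mu}\qquad(\lambda,\mu\in\C^\times).
\end{equation}
The labels $\lambda$ are the eigenvalues of the Cayley transform of a classical $r$-matrix, a device of Belavin--Drinfeld \cite{BD} and Semenov-Tian-Shansky \cite{STS}.

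We need the following theorem of Etingof and Kazhdan \cite[\S6]{EK}, proved for superalgebras by Geer \cite[\S6]{Ge}. Let $\mathfrak a$ be a finite dimensional complex Lie superalgebra. Let $r\in\mathfrak a\otimes\mathfrak a$ be an even solution of
\begin{equation}\label{cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\end{equation}
such that $\Omega=r+r_{21}$ is invariant. Then there is an even $\mathcal J\in1+zU(\mathfrak a)^{\otimes2}[[z]]$ such that $\mathcal J_{21}^{-1}e^{z\Omega/2}\mathcal J$ satisfies \eqref{ybe}.

\begin{proposition}\label{criterion}
In setting {\rm(F)}, $B$ has an $R$-matrix if and only if it has a polarisation.
\end{proposition}
\begin{proof}
We show that both conditions are equivalent to the existence of an even solution $r$ of \eqref{cybe} over $\C$ with $r+r_{21}=\tau$.

Write $r=(1\otimes P)\tau$ for an even linear map $P$, and put $Q=P-1$. The equation $r+r_{21}=\tau$ says that the adjoint of $P$ is $-Q$. Given this, pairing \eqref{cybe} with $x\otimes y\otimes w$ turns it into
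\[
\phi(x,Qy,Qw)+\phi(Px,y,Qw)+\phi(Px,Py,w)=0.
\]
Since $P-Q=1$, the sum telescopes, and the equation becomes
\[
\phi\circ(P^{\otimes3}-Q^{\otimes3})=0.
\]
Let $B^\lambda$ be the generalised eigenspace of $P$ for the eigenvalue $\alpha$, where $\lambda=\alpha/(\alpha-1)$. The condition on the adjoint gives Definition \ref{def:pol}(1). For eigenvalues $\alpha,\beta,\gamma$, the operator $P^{\otimes3}-Q^{\otimes3}$ is invertible on $B^\lambda\otimes B^\mu\otimes B^\nu$ unless $\alpha\beta\gamma=(\alpha-1)(\beta-1)(\gamma-1)$. This equality means that $(\lambda,\mu,\nu)$ is admissible, so we have a polarisation. Conversely, given a polarisation, the map $P$ acting on $B^\lambda$ by the scalar $\alpha$ defines a solution $r$.

If $R=1+zr+\cdots$ is an $R$-matrix, then \eqref{skein} gives $r+r_{21}=\tau$, and the coefficient of $z^2$ in \eqref{ybe} gives \eqref{cybe}.

Finally, suppose that $r$ is given. Write $B=B'\times B''$, where $B'$ has no simple block and $B''$ is semisimple. By Lemma \ref{glue}, we may treat the two factors separately. The same lemma reduces $B''$ to the algebra $\C$. There $\tau$ is a scalar, and we take $R=q\in1+z\C[[z]]$ with $q-q^{-1}=z\tau$.

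The projection of $r$ to $B'\otimes B'$ is a solution for $B'$, so assume $B=B'$. Let $R$ be the image of $\mathcal J_{21}^{-1}e^{z\tau/2}\mathcal J$ in $B\otimes B$. By Lemma \ref{cube} and \eqref{tau},
\[
R-R_{21}^{-1}=\mathcal J_{21}^{-1}(e^{z\tau/2}-e^{-z\tau/2})\mathcal J=z\mathcal J_{21}^{-1}\tau\mathcal J=z\tau.\qedhere
\]
\end{proof}

In the following cases there is a closed formula, and the theorem of Etingof and Kazhdan is not needed.

\begin{proposition}\label{explicit}
Suppose that $A$ has no simple block and satisfies one of the following conditions.
\begin{enumerate}
\item There are orthogonal even idempotents $f_i$ with sum $1$ such that every $f_iAf_i$ is supercommutative.
\item There is a grading $A=A_0\oplus\dots\oplus A_h$ with $h>0$ such that $\tr(A_k)=0$ for $k<h$ and $A_0$ is a product of matrix superalgebras $M_{p|q}(\C)$.
\end{enumerate}
Then $A$ has an $R$-matrix which is polynomial in $z$ and is valid in both settings.
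\end{proposition}
\begin{proof}
In case (1), Lemma \ref{glue} allows us to assume that $A$ is supercommutative. Take $R=\exp(z\tau/2)$. Equation \eqref{ybe} is trivial, and \eqref{skein} follows from $\tau^3=0$.

In case (2), the same lemma reduces us to $A_0=\C$. Then $A_h=\C\omega$, where $\omega$ is even and central. Let $\zeta$ be a primitive $h$th root of unity. Give $A_k$ the label $\zeta^k$ for $0<k<h$, and give $A_0$ and $A_h$ the label $-1$. This is a polarisation, because $\phi$ has degree $h$ and vanishes whenever an argument is central. The associated solution of \eqref{cybe} is
\[
r=\sum_b\alpha_{\deg b^\vee}\,b\otimes b^\vee,\qquad \alpha_0=\alpha_h=\frac12,\quad \alpha_k=\frac{\zeta^k}{\zeta^k-1}\quad(0<k<h).
\]
It has total degree $h$, so $r^2\in\C\,\omega\otimes\omega$ and $r^3=0$. Put $R=\exp(zr)$. Since $r^2=r_{21}^2$, equation \eqref{skein} holds.

In \eqref{ybe}, the coefficients of $z^2$ agree by \eqref{cybe}, and those of $z^k$ with $k>3$ vanish for degree reasons. Since $r^2$ is central, it remains to compare $r_{12}r_{13}r_{23}$ with $r_{23}r_{13}r_{12}$. Both are multiples of $\omega^{\otimes3}$. By cyclicity, the trace of their difference is $\tr^{\otimes3}(r_{23}[r_{12},r_{13}])$. This is zero, because the first position contains a supercommutator.
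\end{proof}

\begin{example}\label{examples}
Condition (1) covers zigzag algebras, Brauer tree algebras, Khovanov's arc algebras, and cohomology rings of closed oriented manifolds of positive even dimension. For purely even $A$, the requirement on $A_0$ in (2) says only that $A_0$ is semisimple; the corners $fAf$ may then be noncommutative. Every trivial extension $A=E\ltimes E^*$ also has a polarisation, namely $A^0=E$ and $A^\infty=E^*$.
\end{example}

\section{The superalgebra $\sT$ of tensor sequences}

Give $\prod_{d\geq0}B^{\otimes d}$ the componentwise product. For $v\in B^{\otimes k}$, define a sequence $[v]$ by
\[
[v]^{(d)}=\sum_{1\le i_1<\dots<i_k\le d}v_{i_1\cdots i_k}\in B^{\otimes d}.
\]
We have $[v]^{(d)}=0$ for $d<k$ and $[v]^{(k)}=v$. Hence every sequence $u=(u^{(d)})$ has a unique expansion
\begin{equation}\label{expansion}
u=\sum_{k\ge0}[v^{(k)}],\qquad v^{(k)}\in B^{\otimes k}.
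\end{equation}
Induction on $d$ shows that all $u^{(d)}$ lie in $F^p$ if and only if all $v^{(k)}$ do. In that case we write $u\in F^p$. In the same way, all $u^{(d)}$ are symmetric tensors if and only if all $v^{(k)}$ are.

Let $\sT$ be the set of sequences \eqref{expansion} such that, for every $p$, almost all $v^{(k)}$ lie in $F^p$. Thus $\sT$ is the completion of the filtered module $\bigoplus_kB^{\otimes k}$. For $v\in B^{\otimes k}$ and $v'\in B^{\otimes l}$, we have
\begin{equation}\label{shuffle}
[v][v']=\sum_{j\le k+l}\Big[\sum_{I\cup I'=\{1,\dots,j\}}v_Iv'_{I'}\Big],
\end{equation}
where $|I|=k$ and $|I'|=l$. So $\sT$ is a subalgebra; \eqref{shuffle} is the quasi-shuffle product (see \cite{Ho,HP}).

Similarly, we regard $\sT\hot\sT$ as a subalgebra of $\prod_{d,e}B^{\otimes d}\otimes B^{\otimes e}$. Define
\[
\Delta(u)^{(d,e)}=u^{(d+e)},\qquad\varepsilon(u)=u^{(0)}.
\]
On the elements $[v]$, the map $\Delta$ is deconcatenation of $v$. Hence $\sT$ is a complete filtered bialgebra. The bialgebra $\gr\sT$ consists of the finite sums \eqref{expansion} formed with $\bar B$ in place of $B$.

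Write $\Gamma^d\bar B=(\bar B^{\otimes d})^{\fS_d}$. The following fact is known (cf.\ \cite{HP}); we include its short proof.

\begin{lemma}\label{classical}
The map $x\mapsto[x]$ identifies the bialgebra $U(\bar\g)$ with the set of all $u\in\gr\sT$ whose components are symmetric. Each projection $U(\bar\g)\to\Gamma^d\bar B$ is surjective.
\end{lemma}
\begin{proof}
The map $x\mapsto[x]$ is a homomorphism of Lie superalgebras, and each $[x]$ is primitive with symmetric components. By \eqref{shuffle}, a PBW monomial of length $k$ maps to $[v]$ plus shorter terms, where $v$ is the symmetrisation of the corresponding pure tensor. These symmetrisations form a basis of $\Gamma^k\bar B$. The first assertion follows by induction on length. The second follows from $[v]^{(d)}=v$ for $v\in\Gamma^d\bar B$.
\end{proof}

\section{Leading terms and a PBW type basis for $\bU_R$}

From now until the end of Section 7, $R$ is an $R$-matrix for $B$ in either setting.

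\begin{definition}
The \emph{Schur superalgebra} $S_R(d)$ is the set of elements of $B^{\otimes d}$ which commute with $T_1,\dots,T_{d-1}$. We put
\[
\bU_R=\sT\cap\prod_{d\ge0}S_R(d),
\]
and write $\pi_d:\bU_R\to S_R(d)$ for the projections.
\end{definition}

The subalgebra $\bU_R$ is closed in $\sT$. An element $u\in B^{\otimes d}$ commutes with $T_i$ exactly when $R_{i,i+1}u=s_i(u)R_{i,i+1}$. Since $R\in1+F^1$, its leading term is then fixed by $s_i$. By Lemma \ref{classical},
\begin{equation}\label{upper}
\gr S_R(d)\subseteq\Gamma^d\bar B,\qquad\gr\bU_R\subseteq U(\bar\g).
\end{equation}

We now produce enough elements to make these inclusions equalities. Add a position $0$ and put
\[
X^{(d)}=T_0T_1\cdots T_{d-1}T_{d-1}\cdots T_1T_0=R_{10}\cdots R_{d0}\,R_{0d}\cdots R_{01}.
\]
The braid relations give, for $1\le i<d$,
\[
T_i(T_0\cdots T_{d-1})=(T_0\cdots T_{d-1})T_{i-1},\quad T_{i-1}(T_{d-1}\cdots T_0)=(T_{d-1}\cdots T_0)T_i.
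\]
Hence $X^{(d)}$ commutes with $T_1,\dots,T_{d-1}$. By \eqref{skein}, $R_{k0}R_{0k}=1+z\tau_{0k}R_{0k}$. Using this for $k=d,\dots,1$, we find $X^{(d)}=1+zL^{(d)}$, where
\begin{equation}\label{L}
L^{(d)}=\sum_{k=1}^dR_{10}\cdots R_{k-1,0}\,\tau_{0k}\,R_{0k}\cdots R_{01}.
\end{equation}
For $x\in B$, define a sequence $\ell(x)$ by $\ell(x)^{(d)}=\tr_0(x_0L^{(d)})$. Then $L=(L^{(d)})$ equals $\sum_bb\otimes\ell(b^\vee)$.

\begin{lemma}\label{leading}
\begin{enumerate}
\item If $x\in F^pB$, then $\ell(x)\in\bU_R$ and $\ell(x)\equiv[x]\pmod{F^{p+1}}$.
\item In $B\otimes B\otimes\bU_R$ we have
\begin{equation}\label{RE}
[L_2,\;R_{21}L_1R_{12}]=[\tau_{12}R_{12},\;L_2].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The components of $\ell(x)$ lie in $S_R(d)$, since $L^{(d)}$ commutes with $T_1,\dots,T_{d-1}$. Substitute $R=1+R'$ in \eqref{L}. Group the resulting terms according to the set $I$ of positive indices which occur in them. The sum of the terms belonging to $I$ is a tensor depending only on $|I|$, placed in the positions $\{0\}\cup I$. Each of its terms contains one factor $\tau_{0k}$ and at least $|I|-1$ factors $R'$.

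By Lemma \ref{contract}, the coefficient $v^{(j)}$ in the expansion \eqref{expansion} of $\ell(x)$ therefore lies in $F^{p+j-1}$. So $\ell(x)\in\sT$. The terms without a factor $R'$ contribute $[x]$, and all other terms contribute to $F^{p+1}$.

(2) Add one more position before $0$, and let $T$ be the braid generator on the two auxiliary positions. Then $TX^{(d)}T$ is $X^{(d+1)}$ with shifted indices. It commutes with $T_0,\dots,T_{d-1}$, and hence with $X^{(d)}$. Rename the auxiliary positions $1$ and $2$. We have shown that $X_2TX_2T=TX_2TX_2$. Substituting $X=1+zL$ gives
\[
z^2[L_2,TL_2T]=z[T^2,L_2].
\]
Now $TL_2T=R_{21}L_1R_{12}$ and $T^2=1+z\tau_{12}R_{12}$.
\end{proof}

For $B=M_{m|n}(\C)$, relation \eqref{RE} is the modified reflection equation; see \cite{GPS}. Let $U_R$ be the $\kk$-superalgebra generated by symbols $\ell(x)$, linear in $x\in B$ and of the same parity as $x$, subject to \eqref{RE} for $L=\sum_bb\otimes\ell(b^\vee)$. Consider the set of ordered monomials
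\[
\mathfrak M=\Big\{\prod_{x\in\cX}\ell(x)^{a_x}\;\Big|\;a_x\in\mathbb N,\ a_x\le1\text{ for odd }x\Big\}.
\]

\begin{theorem}\label{pbw}
\begin{enumerate}
\item We have $\gr\bU_R=U(\bar\g)$, and $\mathfrak M$ is a topological basis of $\bU_R$.
\item We have $\gr S_R(d)=\Gamma^d\bar B$, and $\pi_d$ is surjective for every $d$.
\item In setting {\rm(F)}, $\bU_R$ is the $z$-adic completion of $U_R$. In setting {\rm(N)}, $\mathfrak M$ is a basis of $U_R$, and $U_R$ is a dense subalgebra of $\bU_R$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{leading}(1), the leading terms of the elements of $\mathfrak M$ are the PBW monomials of $U(\bar\g)$. Together with \eqref{upper} and completeness, this proves (1). By Lemma \ref{classical}, the image of $\gr\pi_d$ is $\Gamma^d\bar B$. So \eqref{upper} and completeness give (2).

For (3), let $U^{k,p}\subseteq U_R$ be the image of $\bigoplus_{j\le k}F^p(B^{\otimes j})$ under the map which applies $\ell$ to every factor and multiplies. Let $x\in F^pB$ and $y\in F^{p'}B$. Multiply \eqref{RE} by $x\otimes y$, apply $\tr_1\tr_2$, and expand $R=1+R'$. The terms without $R'$ give the defining relation of $U(\g)$.

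To estimate the other terms, view each $L_i$ as a copy of $\tau$ joining position $i$ to an extra position, in which $\ell$ is applied afterwards. Every term then contains two such displayed copies of $\tau$, counting $\tau_{12}$ on the right hand side. Move them to the right by \eqref{tau} and apply Lemma \ref{contract} once for each trace. We obtain
\[
[\ell(x),\ell(y)]-\ell([x,y])\in U^{2,\,p+p'+1}.
\]
The usual straightening of monomials now gives
\[
U^{k,p}\subseteq\operatorname{span}\mathfrak M+U^{k,p+1}.
\]
In setting (N), $U^{k,p}=0$ when $p$ is large compared with $k$, because $J$ is nilpotent. So $\mathfrak M$ spans $U_R$. In setting (F), $\mathfrak M$ spans the completion of $U_R$ topologically. In both cases the assertion follows from (1), by means of the homomorphism $U_R\to\bU_R$ given by Lemma \ref{leading}(2).
\end{proof}

\section{The Hopf structure and the universal $R$-matrix}

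Let $w=w_{d,e}\in\fS_{d+e}$ be given by $w(i)=i+e$ for $i\le d$ and $w(d+j)=j$ for $j\le e$. Let $T_w$ be the product of the $T_i$ along a reduced expression of $w$. Put
\begin{equation}\label{univ}
\cR^{(d,e)}=w^{-1}T_w=\prod_{i=1}^d\big(R_{i,d+e}\cdots R_{i,d+2}R_{i,d+1}\big),
\end{equation}
where $i$ increases from left to right. Double products of this kind appear in \cite{FRT,HP}.

\begin{theorem}\label{hopf}
The superalgebra $\bU_R$ is a complete filtered ribbon Hopf superalgebra with comultiplication $\Delta$ and universal $R$-matrix $\cR=(\cR^{(d,e)})$. We have $\cR\in1+F^1$ and $(\pi_1\otimes\pi_1)(\cR)=R$.
\end{theorem}
\begin{proof}
Let $\mathbf W$ be the set of elements of $\sT\hot\sT$ whose $(d,e)$-component commutes with $T_i$ for all $i\ne d$. It contains $\bU_R\hot\bU_R$. The leading term of an element of $\mathbf W$ has $\fS_d\times\fS_e$-invariant components. So, as in \eqref{upper},
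\[
\gr\mathbf W\subseteq U(\bar\g)\otimes U(\bar\g)=\gr(\bU_R\hot\bU_R).
\]
Hence $\mathbf W=\bU_R\hot\bU_R$. Since $\Delta(\bU_R)\subseteq\mathbf W$, we see that $\bU_R$ is a subbialgebra of $\sT$.

Use the basis $\mathfrak M$ to lift the antipode of $U(\bar\g)$ to a filtered linear map $S_0$ on $\bU_R$. The convolutions $S_0*\mathrm{id}$ and $\mathrm{id}*S_0$ differ from the convolution unit by maps which raise the filtration. They are invertible by completeness. Thus $\mathrm{id}$ has a convolution inverse $S$, which preserves the filtration.

Expand \eqref{univ} with $R=1+R'$, as in the proof of Lemma \ref{leading}. A term involving $k$ positions of the first block and $l$ of the second has at least $\max(k,l)$ factors $R'$. Hence $\cR\in1+F^1(\sT\hot\sT)$. For $i\neq d$, conjugation by $T_w$ and conjugation by $w$ both send $T_i$ to $T_{w(i)}$. Therefore $\cR\in\mathbf W$.

If $u\in\bU_R$, then $u^{(d+e)}$ commutes with $T_w$. This says that
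\[
\cR^{(d,e)}u^{(d+e)}=(w^{-1}u^{(d+e)}w)\,\cR^{(d,e)},
\]
that is, $\cR\Delta(u)=\Delta^{\rm op}(u)\cR$. The identities $(\Delta\otimes1)\cR=\cR_{13}\cR_{23}$ and $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$ follow from \eqref{univ}, since factors with disjoint indices commute.

The ribbon structure is obtained as in \cite{Dr}. The Drinfeld element $\mathsf u$ lies in $1+F^1$. The element $\mathsf uS(\mathsf u)$ is central, is fixed by $S$, and has coproduct $(\cR_{21}\cR)^{-2}(\mathsf uS(\mathsf u))^{\otimes2}$. Square roots in $1+F^1$ exist and are unique. So the square root of $\mathsf uS(\mathsf u)$ is a ribbon element.
\end{proof}

\section{Schur--Weyl duality and the Heisenberg action}

In this section $B=M_{m|n}(A)$. The Frobenius Hecke algebra $H_d(A,z)$ of \cite{RS} is generated by $A^{\otimes d}$ and even elements $\sigma_1,\dots,\sigma_{d-1}$, subject to the braid relations and
\[
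\sigma_i^2=1+z(\tau_A)_{i,i+1}\sigma_i,\qquad\sigma_i\mathbf a=s_i(\mathbf a)\sigma_i\quad(\mathbf a\in A^{\otimes d}).
\]
It is spanned by the elements $\sigma_w\mathbf a$ with $w\in\fS_d$. By \eqref{quad}, it acts on $V^{\otimes d}$ on the right, with $\sigma_i$ acting as the operator $T_i$. The tensor product action of $\bU_R$ on $V^{\otimes d}$ is given by $\pi_d$.

\begin{theorem}\label{SW}
For all $d$, the image of $\bU_R$ in $\End_\kk(V^{\otimes d})$ is the centraliser of $H_d(A,z)$. If $m+n\ge d$, then $H_d(A,z)$ acts faithfully, and its image is the centraliser of $\bU_R$.
\end{theorem}
\begin{proof}
The centraliser of $A^{\otimes d}$ is $B^{\otimes d}$. Hence the centraliser of $H_d(A,z)$ is $S_R(d)$, and Theorem \ref{pbw}(2) gives the first assertion.

Let $m+n\geq d$, and put $\bar A=\gr A$ and $\bar V=\gr V$. We first recall the undeformed argument (cf.\ \cite{EvK}). Let $v\in\bar V^{\otimes d}$ be the tensor product of the first $d$ standard basis vectors. If $b_i\in\bar Be_i$, the symmetrisation of $b_1\otimes\dots\otimes b_d$ acts on $v$ as $b_1\otimes\dots\otimes b_d$ does. So $v$ generates $\bar V^{\otimes d}$ over $\Gamma^d\bar B$. An endomorphism of this module is determined by the image of $v$, which lies in the weight space of $v$. That weight space is a free $\bar A^{\otimes d}\rtimes\fS_d$-module on $v$. Thus $\bar A^{\otimes d}\rtimes\fS_d$ acts faithfully and gives the whole centraliser of $\Gamma^d\bar B$.

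Now filter $\End_\kk(V^{\otimes d})$ by the amount by which an operator raises the filtration. Let $\mathbf a$ run through an adapted basis of $A^{\otimes d}$. The operator $\sigma_w\mathbf a$ has leading term $w\bar{\mathbf a}$, so these operators are linearly independent. If $f$ centralises $\bU_R$, then its leading term centralises $\Gamma^d\bar B$, by Theorem \ref{pbw}(2). Hence it is the leading term of an element of $H_d(A,z)$. Subtracting this element and repeating completes the proof.
\end{proof}

We recall the shape of $\mathcal Heis_0(A;z,t)$ from \cite{BSW}. One starts with an object $\uparrow$, tokens $a\in A$, a crossing $\sigma$ and an invertible dot $x$. They satisfy the relations of $H_d(A,z)$, dots commute with tokens, and $\sigma x_1\sigma=x_2$, with strands numbered from the right. One then adjoins a dual of $\uparrow$, inverts the sideways crossing, and imposes a relation on bubbles without dots. These last requirements are met by an object of a ribbon category if its twist is $t$ and the quantum traces of its tokens are
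\begin{equation}\label{bubble}
\qtr(a)=z^{-1}\tr\big((t-t^{-1})a\big).
\end{equation}
In \cite{BSW}, $t$ is a scalar. We also allow $t$ to be an even central unit of $A$, read as a token.

Let $\mathcal M$ be the category of $\bU_R$-supermodules which are free of finite rank over $\kk$. In setting (N), we require them to be annihilated by some $F^p\bU_R$. In setting (F), we invert $z$ in the morphism spaces. By Theorem \ref{hopf}, $\mathcal M$ is a ribbon category.

\begin{theorem}\label{heis}
There is an even central element $t\in1+F^1A$ such that $\mathcal Heis_0(A;z,t)$ acts on $\mathcal M$, with $\uparrow$ acting as $V\otimes-$. If $R$ is given by \eqref{glued} and \eqref{standard}, then $t=t_A^{m-n}$, where $t_A$ depends only on $R_A$. In particular, for $m=n$ we obtain an action of $\mathcal Heis_0(A;z,1)$.
\end{theorem}
\begin{proof}
Tokens act by right multiplication on $V$. (Thus they compose as in $A^{\rm op}$; the opposite convention only exchanges $A$ and $A^{\rm op}$.) The crossing acts by the braiding $T_1$, and the dot acts on $V\otimes M$ by the double braiding. The relations involving dots follow from naturality and the hexagon axioms.

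The twist $t$ of $V$ is central in $\pi_1(\bU_R)=B$, so it lies in the centre of $A$. The partial quantum trace of $T_1-T_1^{-1}=zc_1$ reads $t-t^{-1}=z\sum_bb\,\qtr(b^\vee)$, where $b$ runs through a basis of $A$. This is \eqref{bubble}, and the action is established.

It remains to compute $t$. For an even element $K\in B$, put $\Phi_{a\otimes a'}(K)=(-1)^{|a||a'|}a'Ka$, and extend linearly in the subscript. Then $\Phi_u(K)$ is the partial supertrace of $(1\otimes K)s_1u$ over the second copy of $V$. If $K$ is the image of the pivotal element, we therefore have
\begin{equation}\label{Kt}
\Phi_R(K)=t,\qquad\Phi_{R_{21}^{-1}}(K)=t^{-1}.
\end{equation}
Both maps $\Phi$ here are bijective and linear over the centre. So \eqref{Kt} determines $t^{-1}K$ and $tK$. Hence it has only one solution with $K,t\in1+F^1$ and $t$ central.

Let $(K_A,t_A)$ be the solution for $R_A$. Then $(K_A,t_i)$ is the solution for $R^{(i)}$, where $t_i=t_A$ for $i\le m$ and $t_i=t_A^{-1}$ for $i>m$. The map $\Phi_\tau$ takes central values, so \eqref{skein} for $e_jBe_j$ gives $z\Phi_\tau(K_Ae_j)=t_j-t_j^{-1}$. Put
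\[
K=\sum_i\kappa_iK_Ae_i,\qquad\kappa_i=\prod_{j<i}t_j\prod_{j>i}t_j^{-1}.
\]
By \eqref{glued}, the left hand sides of \eqref{Kt} are diagonal matrices with $i$th entries
\[
\kappa_it_i+\sum_{j>i}\kappa_j(t_j-t_j^{-1})\qquad\text{and}\qquad\kappa_it_i^{-1}-\sum_{j<i}\kappa_j(t_j-t_j^{-1}).
\]
Since $\kappa_jt_j^{-1}=\kappa_{j-1}t_{j-1}$, these sums telescope to $\prod_jt_j$ and $\prod_jt_j^{-1}$. Thus $t=t_A^{m-n}$.
\end{proof}

\section{A finitely presented Hopf superalgebra $\sU_z(B)$}

The comultiplication of $\bU_R$ takes values in a completed tensor product. We now remove the completion for the algebras of Proposition \ref{explicit}(1), using the formalism of \cite{FRT}.

Work in setting (N). Assume that $1=e_1+\dots+e_s$ is a decomposition into primitive orthogonal even idempotents such that every $C_i=e_iBe_i$ is supercommutative. This applies to $M_{m|n}(A)$ whenever it applies to $A$. Let $R$ be given by \eqref{glued} with $R^{(i)}=\exp(z\tau_{C_i}/2)$. Put
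\[
B^+=\bigoplus_{i\le j}e_iBe_j,\qquad B^-=\bigoplus_{i\ge j}e_iBe_j,
\]
so that $R\in B^-\otimes B^+$.

\begin{definition}
Let $\sU_z(B)$ be the superalgebra generated by the coefficients of even elements $L^\pm\in B^\pm\otimes\sU_z(B)$, subject to
\begin{gather}
L_1^\pm L_2^\pm R=RL_2^\pm L_1^\pm,\qquad L_1^-L_2^+R=RL_2^+L_1^-,\label{RLL}\\
L^+_{ii}L^-_{ii}=L^-_{ii}L^+_{ii}=e_i\otimes1,\qquad\text{where }L^\pm_{ii}=e_iL^\pm e_i.\label{diag}
\end{gather}
\end{definition}

Put $l^\pm(x)=\tr_1((x\otimes1)L^\pm)$. Then $l^+$ vanishes on the strictly upper triangular part of $B$, and $l^-$ on the strictly lower triangular part. Let $\omega_i$ span the socle of $C_i$, with $\tr(\omega_i)=1$, and put $k_i=l^+(\omega_i)$. The map $a\mapsto\tr(\omega_ia)$ is the character of $C_i$. So \eqref{diag} shows that $k_i$ is invertible.

Choose $\cX=\cX_-\cup\cX_0\cup\cX_+$, in this order, where the three sets are bases of the strictly lower, diagonal and strictly upper parts, and $\cX_0$ contains every $\omega_i$. Put $\cX_0'=\cX_0\setminus\{\omega_1,\dots,\omega_s\}$.

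\begin{theorem}\label{rll}
For every $z\in\C^\times$, $\sU_z(B)$ is a Hopf superalgebra with $\Delta(L^\pm)=L^\pm\mathbin{\dot\otimes}L^\pm$ {\rm(}the matrix comultiplication{\rm)} and $S(L^\pm)=(L^\pm)^{-1}$. The elements
\begin{equation}\label{basis}
\prod_{x\in\cX_-}l^+(x)^{a_x}\cdot\prod_{i=1}^sk_i^{j_i}\prod_{x\in\cX_0'}l^+(x)^{a_x}\cdot\prod_{x\in\cX_+}l^-(x)^{a_x},
\end{equation}
where $j_i\in\mathbb Z$, $a_x\in\mathbb N$, and $a_x\le1$ for odd $x$, form a basis. Moreover, $\sU_z(B)$ is a dense subalgebra of $\bU_R$. In particular, it maps onto every $S_R(d)$.
\end{theorem}
\begin{proof}
We first show that the elements \eqref{basis} span. For $a,a'\in B$, we have $\tr_1(xaL^\pm a')=\pm l^\pm(a'xa)$. Let $x\in F^pB$ and $y\in F^{p'}B$. Then \eqref{RLL} expresses the supercommutator of $l^\pm(x)$ and $l^\pm(y)$, for any choice of the two signs, as a quadratic expression whose arguments lie in $F^{p+p'+1}(B\otimes B)$. As in Theorem \ref{pbw}, straightening terminates. So any word is a combination of ordered words with the diagonal generators in the middle.

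The projection $B^+\to\prod_iC_i$ is a homomorphism. Apply it to the relation for $L^+$, first in position $2$ and then in position $1$. This turns $R$ into an even unit of a supercommutative algebra, which can be cancelled. Hence the $l^+(x)$ with $x\in\cX_0$ supercommute. Also, $L^+_{ii}$ is $e_i\otimes k_i$ plus a nilpotent element. By \eqref{diag}, the coefficients of $L^-_{ii}$ are therefore polynomials in $k_i^{-1}$ and the coefficients of $L^+_{ii}$. This proves spanning.

Next, consider the elements $(\pi_1\otimes1)(\cR_{21})$ and $(\pi_1\otimes1)(\cR^{-1})$ of $B^\pm\otimes\bU_R$. Their components are
\begin{equation}\label{Lpm}
R_{10}R_{20}\cdots R_{d0}\qquad\text{and}\qquad R_{01}^{-1}R_{02}^{-1}\cdots R_{0d}^{-1}.
\end{equation}
They satisfy \eqref{RLL}, by $d$ applications of \eqref{ybe}. The projection to $C_i$ in position $0$ sends both $R_{k0}$ and $R_{0k}$ to $\exp(z(\tau_{C_i})_{0k}/2)$, and these elements commute for different $k$. So \eqref{diag} holds as well. We obtain a homomorphism $\iota:\sU_z(B)\to\bU_R$.

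By \eqref{glued}, we have $R-1=\tau y$, where
\[
y\equiv z\sum_{i<j}e_i\otimes e_j+\frac z2\sum_ie_i\otimes e_i\pmod{F^1}.
\]
Expand \eqref{Lpm} in powers of $R-1$ and apply Lemma \ref{contract}. For $x\in\cX\cap F^pB$, the terms with at least two factors $R-1$ contribute to $F^{p+1}$. Thus, modulo $F^{p+1}$,
\[
\begin{aligned}
\iota(l^+(x))&\equiv z[x]&&(x\in\cX_-),\\
\iota(l^+(x))-\tr(x)&\equiv\tfrac z2[x]&&(x\in\cX_0),\\
\iota(l^-(x))&\equiv-z[x]&&(x\in\cX_+).
\end{aligned}
\]
In particular, $\iota$ has dense image and $\iota(k_i)\in1+F^1$.

Take a nontrivial linear combination of the middle factors in \eqref{basis}. Multiplying by powers of the $k_i$ does not change the leading term of its image, and turns it into a nonzero polynomial in the $l^+(x)-\tr(x)$ with $x\in\cX_0$. So its image has as leading term a nonzero combination of PBW monomials in $\cX_0$. The PBW theorem for $U(\bar\g)$ now shows that the images of the elements \eqref{basis} are linearly independent. Hence they form a basis, and $\iota$ is injective.

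Finally, \eqref{Lpm} gives the formula for $\Delta$, and this gives the formula for $S$. The coefficients of $(L^\pm)^{-1}$ lie in $\sU_z(B)$, because $L^\pm$ is triangular with invertible diagonal.
\end{proof}

\section{The existence criterion and a counterexample}

We can now answer the question posed in Section 2.

\begin{theorem}\label{main}
For a Frobenius superalgebra $A$, the following are equivalent.
\begin{enumerate}
\item A quantum supergroup of $\glA$ exists for some $m,n$ with $m+n\ge1$.
\item A quantum supergroup of $\glA$ exists for all $m,n$ with $m+n\ge1$.
\item $A$ has a polarisation.
\end{enumerate}
When these conditions hold, the quantum supergroups may be taken to be the $\bU_R$, so that Theorems \ref{pbw}, \ref{hopf}, \ref{SW} and \ref{heis} apply to them.
\end{theorem}
\begin{proof}
Assume (1), and let $R=(\pi\otimes\pi)(\cR)$. It satisfies \eqref{ybe} and \eqref{skein}, and it commutes with $H=e_1\otimes1+1\otimes e_1$. Hence it commutes with $e_1\otimes e_1=H(H-1)/2$. So $R(e_1\otimes e_1)$ is an $R$-matrix for $A$ with the trace $\pm\tr$. The sign does not affect Definition \ref{def:pol}, and Proposition \ref{criterion} gives (3).

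Assume (3). Proposition \ref{criterion} provides an $R$-matrix $R_A$ in setting (F). Then \eqref{glued} and \eqref{standard} give a weight preserving $R$-matrix $R$ for $M_{m|n}(A)$. We have $F^p\bU_R=z^p\bU_R$. So Theorems \ref{pbw} and \ref{hopf} show that $(\bU_R,\cR,\pi_1)$ satisfies Definition \ref{def:qg}. This proves (2), which implies (1).
\end{proof}

To see that condition (3) can fail, we deform a graded algebra in a generic direction. Let $D$ be the purely even graded algebra with generators $\mathsf x_i,\mathsf y_i$ $(1\le i\le50)$ of degree $1$ and relations
\[
\mathsf x_i^2=\mathsf y_i^2=0,\qquad(\mathsf x_i\mathsf y_i)^2=(\mathsf y_j\mathsf x_j)^2\quad\text{for all }i,j,
\]
together with the vanishing of all products of two generators with different subscripts. Put $\omega=(\mathsf x_1\mathsf y_1)^2$. The components $D_0,\dots,D_4$ have dimensions $1,100,100,100,1$. The coefficient of $\omega$ is a nondegenerate symmetric trace. Write $\dot a$ for the component of $a\in D$ in degree $1$.

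For an alternating trilinear form $\psi$ on $D_1$, define $\mu:D_1\times D_1\to D_3$ by $\tr(\mu(u,v)w)=\frac12\psi(u,v,w)$. Let $A_\psi$ be the space $D$ with the product
\[
a*b=ab+\mu(\dot a,\dot b).
\]
The unit of $D$ is a unit for $*$. If $a,b,c$ have no constant term, then $(a*b)*c$ and $a*(b*c)$ both equal $abc+\frac12\psi(\dot a,\dot b,\dot c)\omega$. Moreover, $\tr(a*b)=\tr(ab)$. So $A_\psi$ is a local symmetric algebra of dimension $302$.

\begin{theorem}\label{counter}
For all $\psi$ in a nonempty Zariski open set, $A_\psi$ has no polarisation. Hence there is no quantum supergroup of $\mathfrak{gl}_{m|n}(A_\psi)$ for any $m,n$.
\end{theorem}
\begin{proof}
The form $\phi$ of $A_\psi$ is
\[
\phi_\psi(a,b,c)=\phi_0(a,b,c)+\psi(\dot a,\dot b,\dot c).
\]
It factors through $D/Z$, where $Z$ is spanned by $1$, $D_3$, $D_4$ and the elements $\mathsf x_i\mathsf y_i+\mathsf y_i\mathsf x_i$, all of which are central. We have $\dim D/Z=150$.

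Let $Y$ be the set of all $u=(u_1,\dots,u_{100})\in(D/Z)^{100}$ such that the $\dot u_i$ form a basis of $D_1$. Then $\dim Y=15000$. For fixed $u\in Y$, the values $\phi_\psi(u_i,u_j,u_k)$ with $i<j<k$ are affine coordinates on the space of forms $\psi$. Fix more than $15000$ triples $i<j<k$. The pairs $(u,\psi)$ for which the corresponding values vanish form a variety of dimension less than $\binom{100}3$, so its projection to the space of forms is not dense. There are finitely many choices of triples. Thus all $\psi$ in a nonempty open set have the following property:
\begin{itemize}
\item[$(*)$] for every $u\in Y$, at most $15000$ of the values $\phi_\psi(u_i,u_j,u_k)$ with $i<j<k$ are zero.
\end{itemize}

Suppose that $(*)$ holds and that $A=A_\psi$ has a polarisation. Choose $u_i\in A^{\lambda_i}$ $(1\le i\le100)$ such that the $\dot u_i$ form a basis of $D_1$. Call a set $\{i,j,k\}$ of three indices \emph{bad} if $(\lambda_i,\lambda_j,\lambda_k)$ is not admissible. By $(*)$, there are at most $15000$ bad sets.

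Consider a set of five indices with no bad subset. If one of its labels is $0$, then every pair among the other four labels contains $\infty$. So three labels equal $\infty$, and these give a bad subset. Hence $0$ does not occur, and by symmetry neither does $\infty$. Any three of the five labels thus have product $1$. Since $1\notin\Lambda$, all five equal the same primitive cube root of unity.

Assume that each of the two primitive cube roots occurs at most $50$ times among the $\lambda_i$. Then at most $2\binom{50}5\le\frac1{16}\binom{100}5$ sets of five indices have no bad subset. Each set of three indices lies in $10\binom{100}5/\binom{100}3$ sets of five. So the number of bad sets is at least
\[
\frac{15}{16}\cdot\frac1{10}\binom{100}3=\frac3{32}\cdot161700>15000,
\]
a contradiction.

Consequently, for some primitive cube root of unity $\zeta$, the image of $A^\zeta$ in $D_1$ has dimension at least $51$. It must project onto one of the $50$ planes $\C\mathsf x_i\oplus\C\mathsf y_i$. Choose $a,b\in A^\zeta$ whose projections to this plane are $\mathsf x_i$ and $\mathsf y_i$. By \eqref{bracket}, the commutator $[[a,b],a]$, computed in $A$, lies in $A^{\zeta^3}=0$. On the other hand, its component of degree $3$ is $[[\dot a,\dot b],\dot a]$, computed in $D$. The part of this element with subscript $i$ is
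\[
[[\mathsf x_i,\mathsf y_i],\mathsf x_i]=2\mathsf x_i\mathsf y_i\mathsf x_i\neq0.
\]
This contradiction proves the first assertion. The second follows from Theorem \ref{main}.
\end{proof}

\begin{remarks}
(1) The obstruction concerns coassociativity. Let $A$ be any Frobenius superalgebra without a simple block. Drinfeld's quasi-Hopf structure on $U(\glA)[[z]]$ (see \cite[\S4]{Ge}) has $R$-matrix $e^{z\tau/2}$, whose image in $B\otimes B$ satisfies \eqref{skein} by Lemma \ref{cube}. Theorem \ref{counter} shows that for $\mathfrak{gl}_1(A_\psi)$ no twist congruent to $1$ modulo $z$ makes this structure a Hopf algebra.

(2) The weight condition in Definition \ref{def:qg} is used only to pass from $\glA$ to $\mathfrak{gl}_1(A)$. We have not decided whether an algebra without a polarisation can have, for some $m+n\geq2$, an $R$-matrix on $M_{m|n}(A)$ which does not preserve weights. Sections 5--7 would apply to such an $R$-matrix without change.
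\end{remarks}

\begin{thebibliography}{BLM}

\bibitem[BLM]{BLM} A.~A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. {\bf 61} (1990), 655--677.

\bibitem[BD]{BD} A.~A. Belavin and V.~G. Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. {\bf 16} (1982), 159--180.

\bibitem[BSW]{BSW} J. Brundan, A. Savage and B. Webster, \emph{Quantum Frobenius Heisenberg categorification}, J. Pure Appl. Algebra {\bf 226} (2022); arXiv:2009.06690.

\bibitem[Dr]{Dr} V.~G. Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. {\bf 1} (1990), 321--342.

\bibitem[DLZ]{DLZ} J. Du, Y. Lin and Z. Zhou, \emph{Quantum queer supergroups via $\upsilon$-differential operators}, arXiv preprint (2020).

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, I}, Selecta Math. (N.S.) {\bf 2} (1996), 1--41.

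\bibitem[EvK]{EvK} A. Evseev and A. Kleshchev, \emph{Turner doubles and generalized Schur algebras}, Adv. Math. {\bf 317} (2017), 665--717.

\bibitem[FRT]{FRT} L.~D. Faddeev, N.~Yu. Reshetikhin and L.~A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1} (1990), 193--225.

\bibitem[Ge]{Ge} N. Geer, \emph{Etingof--Kazhdan quantization of Lie superbialgebras}, Adv. Math. {\bf 207} (2006), 1--38; arXiv:math/0409563.

\bibitem[GPS]{GPS} D. Gurevich, P. Pyatov and P. Saponov, \emph{Representation theory of (modified) reflection equation algebra of $GL(m|n)$ type}, St. Petersburg Math. J. {\bf 20} (2009), 213--253.

\bibitem[Ho]{Ho} M.~E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. {\bf 11} (2000), 49--68.

\bibitem[HP]{HP} R.~L. Hudson and S. Pulmannov\'a, \emph{Double product integrals and Enriquez quantisation of Lie bialgebras II: the quantum Yang--Baxter equation}, Lett. Math. Phys. {\bf 72} (2005), 211--224.

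\bibitem[LM]{LM} C.-J. Lai and A. Minets, \emph{Schurification of polynomial quantum wreath products}, arXiv:2502.02108.

\bibitem[LNX]{LNX} C.-J. Lai, D.~K. Nakano and Z. Xiang, \emph{Quantum wreath products and Schur--Weyl duality I}, arXiv:2304.14181.

\bibitem[MM]{MM} S. Majid and M. Markl, \emph{Glueing operation for $R$-matrices, quantum groups and link-invariants of Hecke type}, Math. Proc. Cambridge Philos. Soc. {\bf 119} (1996), 139--166.

\bibitem[MS]{MS} A. McSween and A. Savage, \emph{Affine oriented Frobenius Brauer categories}, arXiv:2101.04582.

\bibitem[Mi]{Mi} A. Minets, \emph{Quantum wreath products and Yang--Baxter equations}, arXiv:2609.02765.

\bibitem[RS]{RS} D. Rosso and A. Savage, \emph{Quantum affine wreath algebras}, Doc. Math. {\bf 25} (2020), 425--456.

\bibitem[STS]{STS} M.~A. Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. {\bf 17} (1983), 259--272.

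\end{thebibliography}

\end{document}
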